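\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rhobar}{\overline{\rho}}

\title{Intersections in the Emerton--Gee stack and extensions of Serre weights}
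\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\GL_2$ over a $p$-adic field, two generic components of the reduced Emerton--Gee stack meet in codimension one exactly when their Serre weights have a non-split extension. We show, for large $p$, that this criterion is false for $\GL_n$ when $n\geq 4$ and the field is ramified, and when $n\geq 8$ with no condition on the field. In the ramified case a single divisor lies on exponentially many components, no two of which are related by an extension. As $n$ grows, almost every component takes part in a counterexample. We also prove that, over a ramified field, every extension of distinct generic weights which is not inflated from the finite group does give an intersection in codimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/\Q_p$ be a finite extension with residue field $k$, residue degree $f$ and ramification index $e$. Emerton and Gee \cite{EG} arranged the representations $G_K\to\GL_n(\overline{\F}_p)$ into a reduced algebraic stack $\cX$ of dimension $ef\,n(n-1)/2$. Its irreducible components $\cX_\sigma$ are indexed by the Serre weights $\sigma$, that is, by the irreducible $\overline{\F}_p$-representations of $\GL_n(k)$. The categorical $p$-adic Langlands program \cite{EGH} predicts much more than this labelling: morphisms and extensions between representations should be computed by coherent sheaves on the stack. One therefore hopes to read the incidence relations among the $\cX_\sigma$ from the extensions between the $\sigma$.

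This hope is fulfilled in rank two. Kansal \cite{Kan} proved, for $n=2$ and with no bound on $e$, that two sufficiently generic components meet in codimension one if and only if their weights have a non-split extension as representations of $\GL_2(\cO_K)$. For $\GL_2(\Q_p)$ the categorical correspondence itself is constructed in \cite{DEG}. For $n=3$ and $K$ unramified, the extension graph of generic weights is computed in \cite{LLLM20} and compared with explicit deformation rings. In arbitrary rank, \cite{LSW} studies the coarser relation between connected components and blocks. The following question has remained open. We write $\Ext^1$ for extensions of smooth $\GL_n(\cO_K)$-representations.

\begin{question}\label{q}
Let $\sigma\not\cong\sigma'$ be sufficiently generic Serre weights for $\GL_n(k)$. Is it true that $\cX_\sigma\cap\cX_{\sigma'}$ has codimension one in $\cX$ if and only if $\Ext^1(\sigma,\sigma')\neq0$?
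\end{question}

We answer this in the negative. If $\sigma$ has highest weight $(\lambda_j)_{j\in\Z/f}$, we call it \emph{$d$-generic} when each $\lambda_{j,i}-\lambda_{j,l}+l-i$ with $i<l$ has distance $>d$ from $p\Z$. It lies \emph{in the lowest alcove} when all these integers are $<p$. In the theorems below $d$ is any integer exceeding a constant which depends only on $n$ and $e$. Note that $d$-generic weights exist once $p$ is large in terms of $d$ and $n$.

\begin{thm}\label{thmA}
Assume $e\geq2$. Let $\sigma$ be a $d$-generic weight in the lowest alcove and let $1\leq r\leq n-1$. There are $(d-1)$-generic weights $\sigma_I$, indexed by the $r$-element subsets $I\subset\{1,\dots,n\}$, distinct from $\sigma$ and from each other, such that:
\begin{enumerate}
\item $\cX_\sigma\cap\bigcap_I\cX_{\sigma_I}$ has codimension one in $\cX$;
\item $\Ext^1(\sigma_I,\sigma_J)=0$ whenever $|I\setminus J|\geq2$.
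\end{enumerate}
In particular, Question~\ref{q} has a negative answer for every $n\geq4$. Moreover, there is a divisor lying on at least $\frac1n\binom nr$ components such that no two distinct ones have weights with a non-split extension.
\end{thm}

The proof of Theorem~\ref{thmA} uses ramification in an essential way. A second construction applies to every $K$, and shows that the failure is typical in large rank.

\begin{thm}\label{thmB}
Let $K$ be arbitrary and $n\geq8$. Among the $d$-generic weights $\sigma$, a proportion of at least
\[
1-\bigl(1-\tfrac{2}{8!}\bigr)^{f\lfloor n/8\rfloor}
\]
admit a $(d-n)$-generic weight $\sigma'\not\cong\sigma$ such that $\cX_\sigma\cap\cX_{\sigma'}$ has codimension one and $\Ext^1(\sigma,\sigma')=\Ext^1(\sigma',\sigma)=0$.
\end{thm}

Our method also extends to all $n$ the part of Kansal's theorem which is special to ramified fields.

\begin{thm}\label{thmC}
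Assume $e\geq2$ and let $\sigma$ be $d$-generic. If $\sigma'\not\cong\sigma$ and some class in $\Ext^1(\sigma,\sigma')$ is not inflated from $\GL_n(k)$, then $\cX_\sigma\cap\cX_{\sigma'}$ has codimension one.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Inflation is injective on $\Ext^1$, so Theorems~\ref{thmA} and~\ref{thmB} also refute the variant of Question~\ref{q} with $\GL_n(k)$ in place of $\GL_n(\cO_K)$.
\item It is the implication from intersections to extensions that fails. We do not know whether every extension of distinct generic weights over $\GL_n(k)$ gives an intersection in codimension one. Nor do we determine the least $n$ for which the criterion fails: it is $3$ or $4$ for ramified $K$, and at most $8$ for unramified $K$.
\end{enumerate}
\end{rmk}

The geometric input for all three theorems is Theorem~\ref{thm-chart}, which gives explicit families of Galois representations dominating $(n!)^f$ components of $\cX$ at once. For unramified $K$ a similar statement can be extracted from the local models of \cite{LLLM23}. We give a direct proof, valid for any $e$. The argument has three steps.

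\textit{Step 1 - Families from a differential condition}: In Section~\ref{sec-families} we consider \'etale $\varphi$-modules whose Frobenius matrices $A$ have a logarithmic derivative with a pole of order at most $e$, and with strictly upper triangular leading term. This is a form of the mod $p$ monodromy condition of \cite{LLLM23,LLLMext}. It makes the trivial action of $G_K$ on a basis commute approximately with Frobenius. We correct this to a true action by successive approximation, as in \cite[\S2.6]{BLL}.

\textit{Step 2 - Charts and their overlaps}: In Section~\ref{sec-charts} we solve the differential condition. Up to smooth factors, the solutions we use form the union of the conormal bundles of the Schubert cells of $\GL_n$. (The same variety occurs for trianguline representations in \cite{BHS}.) Section~\ref{sec-intersections} then finds divisors in two ways. When $e\geq2$, the transition between two charts of a lowest alcove component preserves a flag. A Schubert divisor is therefore independent of the chart, while its neighbouring component is not, and this gives Theorem~\ref{thmA}. For Theorem~\ref{thmB} we stay in one chart, and use that the eight-dimensional cone of Kashiwara--Saito \cite{KS} is dual to a hypersurface.

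\textit{Step 3 - A parity constraint on extensions}: The components in a chart are indexed by tuples of permutations. In Section~\ref{sec-ext} we show that an extension over $\GL_n(k)$ changes the sign of such a tuple, and that any other extension translates the weight by a root. Here we pass to the algebraic group by the method of Bendel--Nakano--Pillen \cite{BNP}; see also \cite{And87}. The pairs found in Step~2 are of neither kind.

\section{Families of Galois representations}\label{sec-families}

\subsection{Setup}\label{sec-setup}
\begin{itemize}
\item Put $\F=\overline{\F}_p$ and index the embeddings $\tau_j:k\to\F$ by $j\in\Z/f$ so that $\tau_j^p=\tau_{j-1}$. Let $\theta_j:I_K\to\F^\times$ be the corresponding fundamental characters. All our varieties and points descend to finite subfields of $\F$. Accordingly, $R$ denotes a finite type algebra over a finite subfield containing the $\tau_j(k)$, and $\F[[u]]$ and $\F((u))$ denote the unions of the corresponding rings over finite subfields.

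\item Let $G=\GL_n$ with $n\geq 2$, and let $T$ be its diagonal torus. Let $B,U,\fn$ be the upper triangular Borel subgroup, its unipotent radical, and the Lie algebra of $U$. Write $B^-,U^-,\fn^-$ for their opposites. Permutations act on the standard basis by $we_i=e_{w(i)}$. Thus $wu^xw^{-1}=u^{wx}$ for $x\in\Z^n$, where $u^x=\operatorname{diag}(u^{x_i})$. We also view $x$ as a diagonal matrix over $\F$. Put $\eta=(n-1,\dots,1,0)$ and $\|x\|=\max_i|x_i|$.

\item Let $\mathfrak i\supset\mathfrak i_1$ be the matrices over $R[[u]]$ which are upper triangular, respectively strictly upper triangular, modulo $u$. Put $\cI=\mathfrak i^\times$ and $\cI_1=1+\mathfrak i_1$. Set $\partial=u\frac{d}{du}$ and $\nabla(A)=\partial(A)A^{-1}$, so that
\begin{equation}\label{eq-gauge}
\nabla(XA)=\nabla(X)+X\nabla(A)X^{-1}.
\end{equation}

\item Choose compatible $p$-power roots of a uniformiser of $K$. They generate an extension $K_\infty$, and define an element $u$ of the tilt $C^\flat$ of a completed algebraic closure of $K$. Normalise the valuation on $C^\flat$ by $v(u)=1$. For $\gamma\in G_K$ we have $v(\gamma(u)/u-1)\geq ep/(p-1)>e$.

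\item Let $\cO_{R,j}$ be the $u$-adic completion of $\cO_{C^\flat}\otimes_{k,\tau_j}R$ and put $C_{R,j}=\cO_{R,j}[1/u]$. For $x\in C_{R,j}$, let $v(x)$ be the supremum of the $v(a)$ with $a\in C^\flat$ and $x\in a\cO_{R,j}$. On $R((u))$ this is the $u$-adic order. The action of $G_K$ preserves $v$, while the Frobenius $\varphi:C_{R,j-1}\to C_{R,j}$ multiplies it by $p$. By \cite[Proposition 2.7.8]{EG}, the $R$-points of the Emerton--Gee stack are the rank $n$ projective \'etale $\varphi$-modules over $\prod_jC_{R,j}$ with a commuting continuous semilinear action of $G_K$.

\item Call $\mu\in(\Z^n)^f$ \emph{$d$-deep} if $d<\mu_{j,i}-\mu_{j,l}<p-d$ for all $j$ and all $i<l$. Until the end of Section~\ref{sec-intersections} we fix a $d$-deep $\mu$ with $d\geq10en$, and put $c=3en$.
\end{itemize}

\subsection{Frobenius matrices with monodromy}

For $A=(A_j)\in G(R((u)))^f$, let $M(A)$ be the \'etale $\varphi$-module with bases $\beta_j$ of its $\tau_j$-parts satisfying $\varphi(\beta_{j-1})=\beta_jA_j$.

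\begin{defn}
We call $A$ \emph{admissible} if, for each $j$,
\begin{enumerate}
\item $A_ju^{-\mu_j}$ and its inverse have entries in $u^{-c}R[[u]]$;
\item $\nabla(A_j)\in u^{-e}\mathfrak i_1$.
\end{enumerate}
\end{defn}

By \eqref{eq-gauge}, admissibility is preserved under left multiplication by $\cI^f$. The main result of this section is the following.

\begin{thm}\label{thm-action}
If $A$ is admissible, then the $G_{K_\infty}$-action on the base change of $M(A)$ to $\prod_jC_{R,j}$ has a canonical extension to $G_K$. This gives an $R$-point $\rhobar(A)$ of the Emerton--Gee stack, functorially in $R$.

Suppose further that $A$ has coefficients in $\F$, and that there are $w_j\in S_n$ and $x_j\in\Z^n$ for which each $w_jA_jw_{j-1}^{-1}$ is lower triangular with diagonal in $Tu^{x_j}$. Then $\rhobar(A)$ has a filtration whose graded pieces, from subobject to quotient, are characters $\chi_n,\dots,\chi_1$ with $\chi_i|_{I_K}=\prod_j\theta_j^{-x_{j,i}}$.
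\end{thm}

\subsection{Extending the Galois action}

Let $a_j\in\Q^n$ be the solution of $pa_{j-1}=\mu_j+a_j$, namely $a_{j-1}=\sum_{r\geq0}p^{-r-1}\mu_{j+r}$. Put $\delta=(d-1)/(p-1)$. Then $\delta<a_{j,i}-a_{j,l}<1-\delta$ for $i<l$. For a matrix $X$ over $C_{R,j}$ set
\[
v_j(X)=\min_{i,l}\bigl(v(X_{il})+a_{j,i}-a_{j,l}\bigr).
\]
We have $v_j(XY)\geq v_j(X)+v_j(Y)$. If $X$ has entries in $R((u))$, then
\begin{equation}\label{eq-iwahori}
v_j(X)>-\delta\iff X\in\mathfrak i,\qquad v_j(X)\geq\delta\iff X\in\mathfrak i_1.
\end{equation}

\begin{lemma}\label{lem-contract}
Let $A,A'$ be admissible and $\gamma\in G_K$. For a non-zero matrix $X$ over $C_{R,j-1}$, put $X'=A'_j\varphi(X)\gamma(A_j)^{-1}$. Then $|v_j(X')-pv_{j-1}(X)|\leq2c+2$. In particular, if $v_{j-1}(X)\geq\delta$ then $v_j(X')\geq v_{j-1}(X)+1$.
\end{lemma}

\begin{proof}
The choice of the $a_j$ gives $v_j(u^{\mu_j}\varphi(X)u^{-\mu_j})=pv_{j-1}(X)$. The matrices $A'_ju^{-\mu_j}$ and $\gamma(A_j)u^{-\mu_j}$, and their inverses, have $v_j\geq-c-1$. This proves the first claim. The second follows because $(p-1)\delta=d-1\geq2c+3$.
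\end{proof}

\begin{lemma}\label{lem-approx}
If $A$ is admissible and $\gamma\in G_K$, then $v_j(\gamma(A_j)A_j^{-1}-1)\geq\delta$.
\end{lemma}

\begin{proof}
Write $\gamma(u)=(1+t)u$, so that $v(t)>e$. Let $\partial^{[r]}$ be the operator $u^m\mapsto\binom mru^m$. Then
\[
\gamma(A_j)A_j^{-1}-1=\sum_{r\geq1}t^r\,\partial^{[r]}(A_j)A_j^{-1}.
\]
The matrices $D_r=\partial^r(A_j)A_j^{-1}$ satisfy $D_{r+1}=\partial(D_r)+D_r\nabla(A_j)$. Since $v_j(\nabla(A_j))\geq\delta-e$ and $\delta-e<0$, induction gives $v_j(D_r)\geq r(\delta-e)$. For $r<p$ the operator $\partial^{[r]}$ is a polynomial in $\partial$ of degree $r$, so the $r$-th term of the sum has $v_j\geq r\delta$. For every $r$ the entries of $\partial^{[r]}(A_j)u^{-\mu_j}$ lie in $u^{-c}R[[u]]$. The terms with $r\geq p$ therefore have $v_j\geq pe-2c-2\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-action}]
Let $\mathcal U$ be the group of tuples $Y=(Y_j)$ with $v_j(Y_j-1)\geq\delta$. It is complete and $G_K$-stable. For $\gamma\in G_K$ define
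\[
\Phi_\gamma(Y)_j=A_j\varphi(Y_{j-1})\gamma(A_j)^{-1}.
\]
Lemma~\ref{lem-approx} shows $\Phi_\gamma(1)\in\mathcal U$. Lemma~\ref{lem-contract}, applied to differences, then shows that $\Phi_\gamma$ preserves $\mathcal U$ and is a contraction. Let $Y(\gamma)$ be its unique fixed point in $\mathcal U$.

The fixed point equation says that the semilinear operator $\beta_j\mapsto\beta_jY_j(\gamma)$ commutes with $\varphi$. Since $Y(\gamma)\gamma(Y(\gamma'))$ is fixed by $\Phi_{\gamma\gamma'}$, it equals $Y(\gamma\gamma')$, so we have an action of $G_K$. The action is continuous because $Y(\gamma)$ is the uniform limit of the continuous functions $\gamma\mapsto\Phi_\gamma^m(1)$. Uniqueness shows that $Y(\gamma)=1$ for $\gamma\in G_{K_\infty}$, and that the construction is functorial in $R$.

In the triangular case each $w_j\Phi_\gamma^m(1)_jw_j^{-1}$ is lower triangular, and hence so is $w_jY_j(\gamma)w_j^{-1}$. The bases $\beta_jw_j^{-1}$ thus give a flag stable under $\varphi$ and $G_K$. On its $i$-th graded piece, Frobenius is given by constant multiples of the $u^{x_{j,i}}$. Solving for the $\varphi$-invariants gives the character $\prod_j\theta_j^{-x_{j,i}}$ on the inertia group of $K_\infty$. This group surjects onto the tame inertia group of $K$, which finishes the proof.
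\end{proof}

\subsection{Isomorphisms}

The next lemma is a variant of the rigidity statements in \cite[\S5]{LLLM23}.

\begin{lemma}\label{lem-isom}
Let $A,A'$ be admissible with coefficients in $\F$.
\begin{enumerate}
\item If $A'_j\in\cI_1A_j$ for all $j$, then $\rhobar(A)\cong\rhobar(A')$.
\item There is an injective linear map $H\mapsto(t_j)$ from $\Hom_{G_K}(\rhobar(A),\rhobar(A'))$ to tuples of diagonal matrices. If $H$ is an isomorphism, then $t_j\in T$ and $A'_j\in\cI_1t_jA_jt_{j-1}^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $M(A)\to M(A')$ is a tuple of matrices $H_j$ over $\F((u))$ satisfying
\begin{equation}\label{eq-morphism}
H_j=A'_j\varphi(H_{j-1})A_j^{-1}.
\end{equation}
In (1), the right hand side defines a contraction of $\cI_1^f$, by Lemma~\ref{lem-contract} and \eqref{eq-iwahori}. Let $H$ be its fixed point. Then $HY(\gamma)\gamma(H)^{-1}$ lies in $\mathcal U$ and satisfies the fixed point equation for $A'$. Hence $H$ is $G_K$-equivariant.

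For (2), restriction to $G_{K_\infty}$ and Fontaine's equivalence embed $\Hom_{G_K}(\rhobar(A),\rhobar(A'))$ into the solutions of \eqref{eq-morphism}. Let $H$ be a non-zero solution and put $m=\min_jv_j(H_j)$. Lemma~\ref{lem-contract} gives $pm\geq m-2c-2$. Thus $m>-\delta$, and so $H_j\in\mathfrak i$. Let $t_j$ be the diagonal part of $H_j$ modulo $u$. If every $t_j$ vanished then $m\geq\delta$, and Lemma~\ref{lem-contract} would give $m\geq m+1$. This proves injectivity.

If $H$ is an isomorphism then the same reasoning applies to $H^{-1}$, so $t_j\in T$. Applying Lemma~\ref{lem-contract} to $H_{j-1}-t_{j-1}\in\mathfrak i_1$ gives $A'_jt_{j-1}A_j^{-1}\in H_j+\mathfrak i_1=\cI_1t_j$.
\end{proof}

\section{Charts for generic components}\label{sec-charts}

\subsection{Setup continued}\label{sec-setup2}
\begin{itemize}
\item Let $L(\lambda)$ be the simple $G$-module of highest weight $\lambda$. The Serre weight with $p$-restricted highest weight $(\lambda_j)$ is $\bigotimes_jL(\lambda_j)\circ\tau_j$.

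\item We use the following facts from \cite[\S5.5 and Theorem 6.5.1]{EG}. The stack $\cX$ is of finite type over $\F$, and is equidimensional of dimension $efD$, where $D=n(n-1)/2$. On a dense open substack of $\cX_\sigma$, every point has a unique filtration by characters. From subobject to quotient these are $\chi_n,\dots,\chi_1$ with
\begin{equation}\label{eq-label}
\chi_i|_{I_K}=\prod_j\theta_j^{-(\lambda_j+e\eta)_i}.
\end{equation}
If $0<\lambda_{j,i}-\lambda_{j,i+1}<p-1$ for all $i,j$, then no other weight gives the same ordered characters of $I_K$. Other normalisations of the labelling differ by a dual or a twist, which does not affect our theorems.

\item For $w\in S_n$ define $\nu_w\in\Z^n$ by requiring that $\nu_{w,n}=0$, and that $\nu_{w,i}-\nu_{w,i+1}$ is $1$ if $w^{-1}(i)>w^{-1}(i+1)$ and $0$ otherwise. For $w\in S_n^f$ and a $0$-deep $\omega$, let $\sigma(w,\omega)$ be the Serre weight with highest weight
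\[
\lambda_j=w_{j-1}\omega_j+p\nu_{w_{j-1}}-\eta .
\]
It is $d$-generic exactly when $\omega$ is $d$-deep.

\item Every $d$-generic highest weight has this form in exactly $n^f$ ways. Indeed, to find $\omega_j$ one reduces the entries of $\lambda_j+\eta$ modulo $p$ into an interval of length $p$ containing the last entry, and sorts them. There are $n$ choices for which entry becomes the smallest, and they give $n$ distinct permutations $w_{j-1}$.
\end{itemize}

\subsection{Main results}

Consider the reduced variety
\[
S=\{(g,N)\in G\times(\fn^-)^e\mid gN_eg^{-1}\in\fn\},\qquad N=(N_1,\dots,N_e).
\]
For $w\in S_n$ let $S_w^\circ$ be the locus where $g\in Bw^{-1}U^-$, and let $S_w$ be its closure. The cell $Bw^{-1}U^-=Bw^{-1}B^-$ has codimension $\ell(w)$ in $G$, and $S_w^\circ$ is a vector bundle over it of rank $\ell(w)+(e-1)D$. So the $S_w$ are the irreducible components of $S$, and each has dimension $\dim B+eD$.

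\begin{const}\label{con-chart}
A \emph{chart datum} is a pair $(\kappa,z)\in(\Z^n)^f\times S_n^f$ with $\|z_j^{-1}\kappa_j-\mu_j\|\leq2en$ for all $j$. Fix $j$ and drop it from the notation. If $m$ is lower triangular unipotent and $Q$ is strictly lower triangular, then the equation $\nabla(mu^\kappa)=\kappa+Q$ reads
\begin{equation}\label{eq-recursion}
(\partial+\kappa_l-\kappa_i)\,m_{il}=\sum_{l\leq s<i}Q_{is}m_{sl}\qquad(i>l).
\end{equation}
The operator on the left multiplies $u^{-r}$ by a non-zero scalar for $0\leq r\leq6en$, because $d\geq10en$.

Take $Q=\sum_{r=1}^eN_ru^{-r}$. By induction on $i-l$ there is a solution $m_N\equiv1$ modulo $u^{-1}$ whose $(i,l)$-entry is a polynomial in $u^{-1}$ of degree $\leq e(i-l)$. It depends polynomially on $N$. It is the only solution whose entries are polynomials in $u^{-1}$ of degree $\leq6en$. Put
\[
A(g,N)=g\,m_N\,u^\kappa z,\qquad\text{so that}\qquad\nabla(A(g,N))=g\Bigl(\kappa+\sum_{r=1}^eN_ru^{-r}\Bigr)g^{-1}.
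\]
Doing this for each $j$ gives an admissible tuple over $S^f$. Theorem~\ref{thm-action} then gives a morphism $\Psi_{\kappa,z}:S^f\to\cX$.
\end{const}

\begin{thm}\label{thm-chart}
Let $(\kappa,z)$ be a chart datum.
\begin{enumerate}
\item If $Y\subset S^f$ is an irreducible locally closed subvariety of codimension $r$, then the closure of $\Psi_{\kappa,z}(Y)$ has codimension $\leq r$ in $\cX$.
\item For $w\in S_n^f$, the closure of $\Psi_{\kappa,z}(\prod_jS_{w_j})$ is $\cX_{\sigma(w,\omega)}$, where
\[
\omega_j=z_j^{-1}\bigl(\kappa_j-\nu_{w_j}-(e-1)\eta\bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Triangular form}

We again work at a single $j$. Fix $w\in S_n$ and put $\nu=\nu_w+(e-1)\eta$. Let $P_w$ be the variety of pairs $(y,N)\in U^-\times(\fn^-)^e$ with $yN_ey^{-1}\in w\fn w^{-1}$. It is irreducible, and $(b,y,N)\mapsto(bw^{-1}y,N)$ maps $B\times P_w$ onto $S_w^\circ$.

Let $G^\circ=\bigcap_{x\in S_n}BU^-x$. This is the open set of matrices such that, for every $s$, all $s\times s$ minors formed from the last $s$ rows are non-zero. If $h\in G(\F[[u]])$ has $h(0)\in G^\circ$, then for each $x\in S_n$ we can write
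\begin{equation}\label{eq-gauss}
h=b'h^-x,\qquad b'\in B(\F[[u]]),\quad h^-\in U^-(\F[[u]]).
\end{equation}

\begin{lemma}\label{lem-triangular}
For $(y,N)\in P_w$ the matrix $h=u^{-\nu}ym_Nu^\nu$ lies in $U^-(\F[u])$. The open locus in $P_w$ where $h(0)\in G^\circ$ is non-empty. If $e\geq2$, it contains a point with $y=1$.
\end{lemma}

\begin{proof}
Put $m=ym_N$ and write $\nabla(mu^\kappa)=\kappa+Q$. For $i>l$, the entry $Q_{il}$ has degree $\leq e$ in $u^{-1}$, and degree $\leq e-1$ unless $w^{-1}(i)<w^{-1}(l)$. When $w^{-1}(i)<w^{-1}(l)$ we have $\nu_{w,l}>\nu_{w,i}$. Hence $\deg Q_{il}\leq\nu_l-\nu_i$ in all cases. Induction with \eqref{eq-recursion} gives $\deg m_{il}\leq\nu_l-\nu_i$, which is the first claim.

The diagonal matrix $\xi=\kappa-\nu$ has distinct entries in $\F$. So there is $h_0\in U^-(\F)$ with $h_0\xi h_0^{-1}=\xi+\sum_iE_{i+1,i}$, where the $E_{il}$ are the matrix units. The rows $r_i$ of $h_0$ satisfy $r_{i-1}=r_i(\xi-\xi_i)$. Thus the last $s$ rows have the same span as $r_n,r_n\xi,\dots,r_n\xi^{s-1}$. Taking $s=n$ shows that no entry of $r_n$ vanishes. The Vandermonde determinant then shows $h_0\in G^\circ$.

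Finally, put $m=u^\nu h_0u^{-\nu}$. This is a polynomial in $u^{-1}$; let $y\in U^-$ be its constant term. We have
\[
\nabla(mu^\kappa)=\kappa+\sum_iu^{\nu_{i+1}-\nu_i}E_{i+1,i}.
\]
The pole has order $\leq e$, and the coefficient of $u^{-e}$ lies in $w\fn w^{-1}$. By the uniqueness in Construction~\ref{con-chart}, $m=ym_N$ for some $(y,N)\in P_w$. At this point $h=h_0$. If $e\geq2$ then $\nu$ is strictly decreasing, and so $y=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-chart}}

Since $\dim S^f=\dim\cX+f\dim B$, part (1) follows if every fibre of $\Psi_{\kappa,z}$ has dimension $\leq f\dim B$. For $b\in B^f$ with diagonal part $t$, put $t'_j=z_jt_{j-1}z_j^{-1}$. Let $b$ act on $S^f$ by
\[
(g_j,N_j)\mapsto(b_jg_jt_j'^{-1},\,t'_jN_jt_j'^{-1}).
\]
Then $A(b\cdot s)_j=b_jA(s)_jt_{j-1}^{-1}$ for $s\in S^f$.

Suppose that $g'm_{N'}=Xgm_N$ with $X\in\cI_1$. Then $m_{N'}m_N^{-1}$ has entries in $\F[[u]]$ and is $\equiv1$ modulo $u^{-1}$, so it is the identity. Hence $N'=N$ and $X\in U$. Together with Lemma~\ref{lem-isom}(2), this shows that an isomorphism $\Psi_{\kappa,z}(s)\cong\Psi_{\kappa,z}(s')$ with invariant $t$ forces $s'=b\cdot s$ for some $b$ with diagonal part $t$. So all such $s'$ lie in the orbit of $s$. Taking $s'=s$, we also see that the automorphism group of $\Psi_{\kappa,z}(s)$ has dimension at most that of the stabiliser of $s$. The fibre therefore has dimension at most $\dim B^f$, which proves (1).

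By (1), the closure in (2) is an irreducible component of $\cX$, and it remains to identify it. Put $\nu_j=\nu_{w_j}+(e-1)\eta$. By Lemma~\ref{lem-triangular}, on a dense subset of $\prod_jS_{w_j}$ we have
\[
A_j=b_jw_j^{-1}u^{\nu_j}h_jz_ju^{\omega_j},\qquad b_j\in B,\quad h_j(0)\in G^\circ.
\]
Use \eqref{eq-gauss} to write $h_jz_j=b'_jh_j^-w_{j-1}$. If $i<l$ and $w_j^{-1}(i)>w_j^{-1}(l)$, then $\nu_{j,i}>\nu_{j,l}$. It follows that $w_j^{-1}u^{\nu_j}b'_ju^{-\nu_j}w_j\in\cI$. Therefore $A_j\in\cI_1A'_j$, where
\[
w_jA'_jw_{j-1}^{-1}\in Tu^{\nu_j}h_j^-u^{w_{j-1}\omega_j}.
\]
By Lemma~\ref{lem-isom}(1) and Theorem~\ref{thm-action}, $\rhobar(A)$ is filtered by characters with exponents $x_j=\nu_j+w_{j-1}\omega_j$. Since $\theta_j^p=\theta_{j-1}$, these are the characters \eqref{eq-label} for $\sigma(w,\omega)$. Some point of our dense subset maps into the open substack of the component on which the filtration is unique. As $\omega$ is $(d-6en)$-deep, the characters determine the weight. This proves (2). \qed

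\section{Intersections in codimension one}\label{sec-intersections}

\subsection{Changing charts}

Let $(\kappa,z)$ and $(\kappa',z')$ be chart data. We work at a single $j$, and write $m'_N$ and $A'(g,N)$ for the matrices attached to the second datum.

\begin{lemma}\label{lem-change}
Let $(g,N)\in S_w^\circ$. Suppose that
\[
m_Nu^\kappa z=q\,m\,u^{\kappa'}z'
\]
with $m\in U^-(\F((u)))$, $q\in G(\F[[u]])$ and $q(0)\in B^-$. Then there is $(g',N')\in S_w^\circ$ with $A(g,N)\in\cI_1A'(g',N')$.
\end{lemma}

\begin{proof}
Every element of $U^-(\F((u)))$ is a product $m_+m_-$, with $m_+\in U^-(\F[[u]])$ and with $m_-\in U^-(\F[u^{-1}])$ congruent to $1$ modulo $u^{-1}$. Absorbing $m_+$ into $q$, we may assume $m=m_-$. The given identity then bounds the degree of $m$ in $u^{-1}$ by $5en$.

Write $\nabla(mu^{\kappa'})=\kappa'+\sum_{r\geq1}N'_ru^{-r}$ with $N'_r\in\fn^-$. By \eqref{eq-gauge}, $N'_r=0$ for $r>e$ and $N_e=q(0)N'_eq(0)^{-1}$. Hence $m=m'_{N'}$. Put $g'=gq(0)$, which lies in $Bw^{-1}B^-$. Then $(g',N')\in S_w^\circ$, and $A(g,N)A'(g',N')^{-1}=gqg'^{-1}$ is $\equiv1$ modulo $u$.
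\end{proof}

\subsection{A divisor on many components}

Let $s_r$ be the transposition $(r,r+1)$. For $I\subset\{1,\dots,n\}$ let $\varepsilon_I\in\Z^n$ be the indicator vector of $I$.

\begin{prop}\label{prop-many}
Assume $e\geq2$ and fix $j$ and $r$. For $|I|=r$ put $\sigma_I=\sigma(w,\omega^I)$, where $(w_j,\omega^I_j)=(s_r,\mu_j-\varepsilon_I)$ and $(w_{j'},\omega^I_{j'})=(1,\mu_{j'})$ for $j'\neq j$. Then $\cX_{\sigma(1,\mu)}\cap\bigcap_I\cX_{\sigma_I}$ has codimension $\leq1$.
\end{prop}

\begin{proof}
Put $\nu=(e-1)\eta$. For $z\in S_n$, let $\Psi_z$ be the chart whose datum is $(z\mu_j+\nu,z)$ at $j$ and $(\mu_{j'}+\nu,1)$ at each $j'\neq j$. By Theorem~\ref{thm-chart}, $\Psi_z$ maps $S_1^f$ into $\cX_{\sigma(1,\mu)}$. It maps $S_{s_r}\times S_1^{f-1}$ into $\cX_{\sigma_I}$ for $I=z^{-1}\{1,\dots,r\}$. Note that $S_1$ is the locus $N_e=0$.

Let $\Omega$ be the set of $N$ with $N_e=0$ for which $h=u^{-\nu}m_Nu^\nu$ has $h(0)\in G^\circ$. Here $m_N$ is formed for the datum of $\Psi_1$ at $j$. By Lemma~\ref{lem-triangular}, $\Omega$ is a dense open subset of $(\fn^-)^{e-1}$. Hence
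\[
Y=Bs_rB^-\times\Omega\subset S_1\cap S_{s_r}^\circ
\]
is irreducible of codimension one in $S$.

Given $N\in\Omega$ and $z\in S_n$, write $h=b'h^-z$ as in \eqref{eq-gauss}. Then
\[
m_Nu^{\mu_j+\nu}=u^\nu hu^{\mu_j}=(u^\nu b'u^{-\nu})(u^\nu h^-u^{-\nu})\,u^{z\mu_j+\nu}z.
\]
Since $\nu$ is strictly decreasing, $u^\nu b'u^{-\nu}$ lies in $G(\F[[u]])$ and is diagonal modulo $u$. Lemma~\ref{lem-change} and Lemma~\ref{lem-isom}(1) now show that every $\F$-point of $\Psi_1(Y\times S_1^{f-1})$ lies in $\Psi_z(S_{s_r}\times S_1^{f-1})$. As $z$ was arbitrary, the closure of $\Psi_1(Y\times S_1^{f-1})$ lies in the stated intersection. It has codimension $\leq1$ by Theorem~\ref{thm-chart}(1).
\end{proof}

\subsection{Translation by a root}

\begin{prop}\label{prop-root}
Assume $e\geq2$. Let $w\in S_n^f$ have $w_j\neq1$, and let $\mu'$ be obtained from $\mu$ by adding a root $\beta$ of $G$ to $\mu_j$. Then $\cX_{\sigma(w,\mu)}\cap\cX_{\sigma(w,\mu')}$ has codimension $\leq1$.
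\end{prop}

\begin{proof}
Choose $i$ with $w_j^{-1}(i)>w_j^{-1}(i+1)$, and let $\alpha$ be the $i$-th simple root. Choose $z\in S_n$ with $z\beta=\alpha$. Put $\nu=\nu_{w_j}+(e-1)\eta$, so that $s_i\nu=\nu-e\alpha$. At $j$ consider the two data
\[
(\kappa,z)=(z\mu_j+\nu,\;z),\qquad(\kappa',z')=(s_i\kappa+(e-1)\alpha,\;s_iz).
\]
They satisfy $z^{-1}(\kappa-\nu)=\mu_j$ and $z'^{-1}(\kappa'-\nu)=\mu_j+\beta$. At $j'\neq j$ use $(\mu_{j'}+\nu_{w_{j'}}+(e-1)\eta,1)$ for both. The two charts then map $\prod_{j'}S_{w_{j'}}$ into the two components in question.

Let $Y\subset S_{w_j}^\circ$ be the locus where the $(i+1,i)$-entry of $N_e$ vanishes and that of $N_{e-1}$ does not. By the choice of $i$, it is irreducible of codimension one. At a point of $Y$, \eqref{eq-recursion} shows that $x=(m_N)_{i+1,i}$ has $u$-adic order $1-e<0$.

Write $m_N=m_1(1+xE_{i+1,i})$, with $m_1$ in the unipotent radical of the lower parabolic subgroup attached to $\alpha$. In the $\GL_2$-block of its Levi subgroup we have
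\[
\begin{pmatrix}1&0\\x&1\end{pmatrix}
=\begin{pmatrix}1&x^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}-x^{-1}&0\\1&x\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Thus $1+xE_{i+1,i}=qm_2u^{(e-1)\alpha}s_i$, where $m_2\in U^-(\F((u)))$ and $q$ is an $\F[[u]]$-point of the Levi subgroup with $q(0)\in T$. This gives
\[
m_Nu^\kappa z=q\,(q^{-1}m_1qm_2)\,u^{\kappa'}z'.
\]
Lemma~\ref{lem-change} applies, and we conclude as in Proposition~\ref{prop-many}.
\end{proof}

\subsection{The Kashiwara--Saito cone}

Here $e$ is arbitrary. Let $F^{\mathrm{st}}$ be the flag fixed by $B$. Let $Z$ be the variety of pairs $(F,N)$, where $F$ is a complete flag in $\F^n$ and $N\in\fn^-$ preserves $F$. The part $Z_w^\circ$ of $Z$ over the cell $U^-wF^{\mathrm{st}}$ is the conormal bundle of that cell. Write $Z_w$ for its closure. The map $(g,N)\mapsto(g^{-1}F^{\mathrm{st}},N_e)$ is a smooth surjection $S\to Z$, and $S_w$ is the preimage of $Z_w$.

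\begin{lemma}\label{lem-KS}
For $n=8$ there are $x,y\in S_8$, of lengths $16$ and $8$, such that $Z_x\cap Z_y$ has codimension one in $Z$.
\end{lemma}

\begin{proof}
Decompose $\F^8=P_1\oplus P_2\oplus Q_1\oplus Q_2$ into planes so that $B^-$ preserves the partial flag $P_1\subset P\subset P\oplus Q_1$. Here $P=P_1\oplus P_2$ and $Q=Q_1\oplus Q_2$. Let $\mathcal P$ be the stabiliser of this flag, and let $\mathcal F$ be the variety of flags $L_1\subset L_2\subset L_3$ of dimensions $2,4,6$. Embed $\Sigma=\Hom(P,Q)$ into $\mathcal F$ by sending $M$ to
\[
\operatorname{graph}(M|_{P_2})\subset\operatorname{graph}(M)\subset\operatorname{graph}(M)\oplus Q_2.
\]
The Lie algebras of $\mathcal P$ and of the stabiliser of the flag $M=0$ together span every block of $\mathfrak{gl}_8$ outside $\Hom(P,Q)$. So the action map $\mathcal P\times\Sigma\to\mathcal F$ is smooth at $(1,0)$. Scaling on $Q$ contracts $\Sigma$ to $0$, so the map is smooth everywhere.

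Consider two $\mathcal P$-stable closed subvarieties of $\mathcal F$. The first is defined by $L_2=P$, and it meets $\Sigma$ in $\{0\}$. The second is defined by
\[
L_2\cap P_1\neq0,\quad L_1\cap P\neq0,\quad\dim L_2\cap(P\oplus Q_1)\geq3,\quad\dim L_3\cap P\geq3.
\]
Write $M=(M_{il})$ with $M_{il}:P_l\to Q_i$. The second variety meets $\Sigma$ in the cone $Y$ of those $M$ whose two block rows and two block columns all have rank $\leq1$. This is the singularity found in \cite{KS}. Its points are
\[
M_{il}=c_{il}\,a_i\otimes b_l,\qquad c_{il}\in\F,\quad a_i\in Q_i,\quad b_l\in P_l^*.
\]
Thus $Y$ is the birational image of a rank $4$ vector bundle over $(\mathbb P^1)^4$. It is irreducible of dimension $8$.

The closures of $\mathcal P\cdot0$ and $\mathcal P\cdot Y$ in $\mathcal F$ therefore have codimensions $16$ and $8$. Their preimages in the complete flag variety are irreducible and $B^-$-stable, so they are the closures of two cells, indexed by $x$ and $y$ say. Conormal varieties commute with smooth pullback. It is therefore enough to show that the conormal variety of $Y$ contains a hypersurface of the cotangent space $T_0^*\Sigma$.

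A covector is a tuple $\xi_{li}:Q_i\to P_l$, and it pairs with $M$ to give $\sum c_{il}\,b_l(\xi_{li}a_i)$. Suppose all $M_{il}$ are non-zero. Differentiating in $c_{il}$, $a_i$ and $b_l$ shows that $\xi$ is conormal to $Y$ at $M$ when
\begin{equation}\label{eq-conormal}
b_l(\xi_{li}a_i)=0,\qquad\sum_lc_{il}\,b_l\xi_{li}=0,\qquad\sum_ic_{il}\,\xi_{li}a_i=0.
\end{equation}
Consider the $\xi$ with invertible blocks for which $\xi_{22}\xi_{12}^{-1}\xi_{11}\xi_{21}^{-1}$ has a repeated eigenvalue $\lambda$. They form a hypersurface in an open subset of $T_0^*\Sigma$. For such a $\xi$ we can identify all four planes with $\F^2$ so that
\[
\xi_{11}=\xi_{12}=\xi_{21}=1,\qquad\xi_{22}=\begin{pmatrix}\lambda&*\\0&\lambda\end{pmatrix}.
\]
Then \eqref{eq-conormal} holds with $a_i=e_1$, $b_l=e_2^*$ and $(c_{11},c_{12},c_{21},c_{22})=(1,-1,-1,\lambda^{-1})$. It continues to hold after scaling $M$. So $(0,\xi)$ lies in the conormal variety of $Y$, as required.
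\end{proof}

\begin{prop}\label{prop-pattern}
Suppose $w\in S_n$ has consecutive values $w(r+1),\dots,w(r+8)$ in the same relative order as the values of one of $x$ and $y$. Let $w'$ be obtained by rearranging these values into the order of the other. Then $\sgn w=\sgn w'$, and $S_w\cap S_{w'}$ has codimension one in $S$.
\end{prop}

\begin{proof}
The signs agree because $x$ and $y$ have even length. Let $Z'\subset Z$ be the locus where $F_i=wF_i^{\mathrm{st}}$ for all $i\leq r$ and all $i\geq r+8$. Identify $F_{r+8}/F_r$ with $\F^8$ by listing $e_{w(r+1)},\dots,e_{w(r+8)}$ in order of increasing index. The elements of $\fn^-$ preserving these $F_i$ surject linearly onto the strictly lower triangular endomorphisms of $\F^8$. Hence $Z'\cong Z^{(8)}\times\mathbb A^s$ for some $s$, where $Z^{(8)}$ denotes the variety $Z$ for $n=8$.

Let $U'$ be the product of the root subgroups of $U^-$ which do not stabilise this partial flag. It maps bijectively onto the $U^-$-orbit of the partial flag. The action map
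\[
U'\times Z^{(8)}\times\mathbb A^s\to Z
\]
is therefore injective, and it carries the strata indexed by $x$ and $y$ onto $Z_w^\circ$ and $Z_{w'}^\circ$, in some order. Lemma~\ref{lem-KS} now shows that $Z_w\cap Z_{w'}$ has codimension one. The same follows for $S_w\cap S_{w'}$.
\end{proof}

\section{Extensions of Serre weights}\label{sec-ext}

\subsection{Main results}

Put $\Gamma=\GL_n(k)$, and set $\sgn w=\prod_j\sgn w_j$ for $w\in S_n^f$. In this section $\mu$ is $d$-deep, with $d$ sufficiently large in terms of $n$. Since $p>2d$, the prime $p$ is then large as well.

\begin{prop}\label{prop-parity}
Suppose $\|\omega_j-\mu_j\|\leq2n$ and $\|\omega'_j-\mu_j\|\leq2n$ for all $j$. Put $\sigma=\sigma(w,\omega)$ and $\sigma'=\sigma(w',\omega')$.
\begin{enumerate}
\item If $\sigma\cong\sigma'$, then $(w,\omega)=(w',\omega')$.
\item If $\Ext^1_\Gamma(\sigma,\sigma')\neq0$, then $\sgn w\neq\sgn w'$.
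\end{enumerate}
\end{prop}

\begin{prop}\label{prop-noninflated}
Suppose $\|\omega_j-\mu_j\|\leq2n$ for all $j$, and let $\sigma'$ be any Serre weight. If some class in $\Ext^1(\sigma(w,\omega),\sigma')$ is not inflated from $\Gamma$, then $\sigma'\cong\sigma(w,\omega'')$, where $\omega''$ equals $\omega$ or is obtained by adding a root to a single $\omega_j$.
\end{prop}

Combining these gives the criterion we need.

\begin{cor}\label{cor-vanishing}
Suppose $\|\omega_j-\mu_j\|\leq n$ and $\|\omega'_j-\mu_j\|\leq n$ for all $j$, and that $\sgn w=\sgn w'$. If $\Ext^1(\sigma(w,\omega),\sigma(w',\omega'))\neq0$, then $w=w'$ and each $\omega'_j-\omega_j$ is zero or a root. \qed
\end{cor}

\subsection{Results on algebraic groups}

Write $V(\xi)$ and $H^0(\xi)$ for the Weyl and induced modules of $G$. Let $\widetilde W=\Z^n\rtimes S_n$ act on weights by $(t_\nu w)\omega=w\omega+p\nu$. Let $W_a\subset\widetilde W$ be the affine Weyl group, defined by $\sum_i\nu_i=0$. It acts simply transitively on the alcoves, one of which is $\mathcal C=\{0<\omega_i-\omega_l<p\text{ for }i<l\}$. For $\omega\in\mathcal C$ with $\widetilde w\omega$ dominant, put $L[\widetilde w,\omega]=L(\widetilde w\omega-\eta)$. We use the following results.
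\begin{itemize}
\item[(a)] (Linkage, \cite[II.6.17]{Jan}.) If $\Ext^1_G(L(\lambda),L(\lambda'))\neq0$, then $\lambda+\eta\in W_a(\lambda'+\eta)$.

\item[(b)] (Translation.) Let $E$ be a finite dimensional $G$-module such that $\omega+\epsilon\in\mathcal C$ for all weights $\epsilon$ of $E$. Then the composition factors of $L[\widetilde w,\omega]\otimes E$ are the $L[\widetilde w,\omega+\epsilon]$. This follows from Brauer's formula \cite[II.5.8]{Jan}, because the coefficients expressing $L[\widetilde w,\omega]$ in Weyl characters do not depend on $\omega\in\mathcal C$ \cite[II.7.17]{Jan}.

\item[(c)] (Parity.) Fix $\widetilde w,\widetilde w'$ with $\widetilde w'\widetilde w^{-1}\in W_a$ of even length. For all sufficiently large $p$ and all $\omega\in\mathcal C$, we have $\Ext^1_G(L[\widetilde w,\omega],L[\widetilde w',\omega])=0$. This is a consequence of Lusztig's character formula, by \cite{And86}; see \cite[Chapter II.C]{Jan}. That formula holds for large $p$ by the work of Kazhdan--Lusztig, Kashiwara--Tanisaki and Andersen--Jantzen--Soergel \cite{AJS}.
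\end{itemize}
An element $t_\nu w$ of $W_a$ has even length exactly when $\sgn w=1$, since $W_a$ is generated by affine reflections.

\subsection{Proofs of Propositions~\ref{prop-parity} and~\ref{prop-noninflated}}

\begin{proof}[Proof of Proposition~\ref{prop-parity}]
Suppose $\Ext^i_\Gamma(\sigma,\sigma')\neq0$ with $i\in\{0,1\}$, and let $\lambda,\lambda'$ be the two highest weights. The $\tau_j$ identify $\Gamma$ with the fixed points of the endomorphism $F(g)_j=\operatorname{Fr}(g_{j+1})$ of $\underline G=G^f$.

Lang's map identifies $\underline G/\Gamma$ with the affine variety $\underline G$. Induction from $\Gamma$ is thus exact, and
\[
\Ext^i_\Gamma(\sigma,\sigma')=\Ext^i_{\underline G}\bigl(L(\lambda),L(\lambda')\otimes\F[\underline G]\bigr),
\]
where $\underline G$ acts on itself by $F$-twisted conjugation. By \cite[II.4.20]{Jan}, $\F[\underline G]$ has an exhaustive ascending filtration with factors $H^0(\xi)\otimes F^*V(\xi)^*$, for $\xi$ dominant. Cohomology commutes with direct limits. By the K\"unneth formula, there are therefore dominant $\xi_j$ and integers $i_j\geq0$ with sum $i$ such that
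\begin{equation}\label{eq-kunneth}
\Ext_G^{i_j}\bigl(L(\lambda_j)\otimes V(\xi_{j-1})^{(1)},\;L(\lambda'_j)\otimes H^0(\xi_j)\bigr)\neq0\quad\text{for all }j.
\end{equation}

We first bound the $\xi_j$. Let $G_1$ be the Frobenius kernel of $G$. The Hochschild--Serre spectral sequence gives $a,b\geq0$ with $a+b=i_j$ such that $\Ext_G^a(V(\xi_{j-1}),E)\neq0$, where
\[
E^{(1)}=\Ext^b_{G_1}\bigl(L(\lambda_j),L(\lambda'_j)\otimes H^0(\xi_j)\bigr).
\]
Since $a\leq1$, the module $E$ has a weight $\zeta\geq\xi_{j-1}$ \cite[II.2.13--14]{Jan}. In particular $\|\zeta\|\geq\|\xi_{j-1}\|$. The Hochschild complex shows that $p\zeta$ is a weight of
\[
L(\lambda_j)^*\otimes L(\lambda'_j)\otimes H^0(\xi_j)\otimes\F[G_1]^{\otimes b}.
\]
The entries of $\lambda_j$ and $\lambda'_j$ lie in a common interval of length $np$. The weights of $\F[G_1]$ under conjugation have norm $\leq(n-1)(p-1)$. Hence $p\|\xi_{j-1}\|\leq\|\xi_j\|+2np$. Taking the maximum over $j$ gives $\|\xi_j\|\leq4n$ for all $j$.

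As $p$ is large, it follows that $V(\xi_j)=H^0(\xi_j)=L(\xi_j)$. Fix $j$ and put
\[
\widetilde w=t_{\xi_{j-1}+\nu_{w_{j-1}}}w_{j-1},\qquad\widetilde w'=t_{\nu_{w'_{j-1}}}w'_{j-1}.
\]
These range over a finite set depending only on $n$. By Steinberg's tensor product theorem, the first argument in \eqref{eq-kunneth} is $L[\widetilde w,\omega_j]$. By (b), there is a weight $\epsilon$ of $L(\xi_j)$ with
\[
\Ext_G^{i_j}\bigl(L[\widetilde w,\omega_j],L[\widetilde w',\omega'_j+\epsilon]\bigr)\neq0.
\]
By (a), some element of $\widetilde w^{-1}W_a\widetilde w'$ takes $\omega'_j+\epsilon$ to $\omega_j$. The coordinate sums of these two weights differ by at most $8n^2<p$, so this element lies in $W_a$. It preserves $\mathcal C$, so it is the identity. Thus $\omega_j=\omega'_j+\epsilon$ and $\widetilde w'\widetilde w^{-1}\in W_a$.

If $i_j=0$ then $\widetilde w=\widetilde w'$, which means $w_{j-1}=w'_{j-1}$ and $\xi_{j-1}=0$. If $i_j=1$ then (c) gives $\sgn w_{j-1}\neq\sgn w'_{j-1}$. When $i=0$ we conclude that $w=w'$ and that every $\xi_j$ vanishes, so that $\omega=\omega'$. When $i=1$ exactly one $i_j$ is non-zero, so that $\sgn w\neq\sgn w'$.
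\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-noninflated}]
Let $\mathcal K_m\subset\GL_n(\cO_K)$ be the $m$-th congruence subgroup. By inflation-restriction, the class gives a non-zero $\Gamma$-equivariant map
\[
\sigma(w,\omega)\otimes H^1(\mathcal K_1,\F)^*\to\sigma'.
\]
The finite dimensional space $H^1(\mathcal K_1,\F)$ has a filtration whose graded pieces embed into
\[
\Hom(\mathcal K_m/\mathcal K_{m+1},\F)\cong\bigoplus_j\mathfrak{gl}_n\circ\tau_j .
\]
As $\mathfrak{gl}_n$ is self-dual, $\sigma'$ is a constituent of $\sigma(w,\omega)\otimes(\mathfrak{gl}_n\circ\tau_j)$ for some $j$. The weights of $\mathfrak{gl}_n$ are zero and the roots, so (b) finishes the proof.
\end{proof}

\section{Proofs of the main theorems}

Take $d\geq10en$, and large enough for Section~\ref{sec-ext} to apply. Distinct components of $\cX$ meet in codimension $\geq1$. So the upper bounds of Section~\ref{sec-intersections} are equalities once the weights are known to be distinct.

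\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $\sigma=\sigma(1,\mu)$ with $\mu$ being $d$-deep, and take the $\sigma_I$ of Proposition~\ref{prop-many}. They are $(d-1)$-generic. By Proposition~\ref{prop-parity}(1) they are distinct from $\sigma$ and from each other, so (1) holds. All the $\sigma_I$ have the same $w$, and $\varepsilon_I-\varepsilon_J$ is neither zero nor a root when $|I\setminus J|\geq2$. Hence (2) follows from Corollary~\ref{cor-vanishing}. For $n\geq4$ the subsets $\{1,2\}$ and $\{3,4\}$ give a counterexample to Question~\ref{q}.

For the last claim we follow \cite{GS}, and sort the subsets $I$ by the sum of their elements modulo $n$. Some class has at least $\frac1n\binom nr$ members. Two distinct members of one class cannot have $|I\setminus J|=1$, so (2) applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose $\sigma=\sigma(w,\mu)$, where $\mu$ is $d$-deep and some $w_j$ satisfies the hypothesis of Proposition~\ref{prop-pattern}. Let $w'$ be obtained from $w$ by changing $w_j$ as in that proposition. Use the chart datum $z=1$, $\kappa=\mu+\nu_w+(e-1)\eta$, and put
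\[
\sigma'=\sigma(w',\mu+\nu_w-\nu_{w'}).
\]
This weight is $(d-n)$-generic, and it differs from $\sigma$ by Proposition~\ref{prop-parity}(1). By Proposition~\ref{prop-pattern} and Theorem~\ref{thm-chart}, $\cX_\sigma\cap\cX_{\sigma'}$ has codimension one. Since $w\neq w'$ and $\sgn w=\sgn w'$, Corollary~\ref{cor-vanishing} shows that both extension groups vanish.

It remains to count. The condition on $\sigma$ depends only on its highest weight modulo tuples of constant vectors, and each such class accounts for $p^f-1$ Serre weights. By Section~\ref{sec-setup2}, the pairs $(w,\mu)$, with $\mu$ being $d$-deep and taken modulo tuples of constant vectors, map $n^f$-to-one onto the $d$-generic classes. So the required proportion is at least the proportion of $w\in S_n^f$ for which some $w_j$ satisfies the hypothesis of Proposition~\ref{prop-pattern}.

Choose $\lfloor n/8\rfloor$ disjoint blocks of eight consecutive positions. For a uniformly random $w$, the relative orders of the $w_j$ on these blocks are $f\lfloor n/8\rfloor$ independent uniformly random elements of $S_8$. Each equals $x$ or $y$ with probability $2/8!$, which gives the stated bound.
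\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Section~\ref{sec-setup2} we can write $\sigma=\sigma(w,\mu)$, with $\mu$ being $d$-deep and $w_j\neq1$ for every $j$. Proposition~\ref{prop-noninflated} shows that $\sigma'=\sigma(w,\mu')$, where $\mu'$ is obtained by adding a root to one $\mu_j$. Now apply Proposition~\ref{prop-root}.
\end{proof}

\end{document}
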